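\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\title{On the outer factors of absolutely convergent Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A space of analytic functions on the unit disc has the F-property if it is closed under division by inner factors. The problem of deciding which spaces have this property goes back to Havin. Gurarii showed that the algebra of absolutely convergent Taylor series does not, and further examples were found one space at a time. We settle the problem for all Banach spaces lying between this algebra and the disc algebra: only the disc algebra has the F-property. More generally, a Banach space of analytic functions which contains the outer factor of every absolutely convergent Taylor series contains the whole disc algebra. It follows that $\ell^2$ is the only solid Banach coefficient space between $\ell^1$ and $\ell^2$ with the F-property, and that a function with summable coefficients can have an outer factor whose coefficients lie in no $\ell^p$ with $p<2$.
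\end{abstract}

\noindent{\small\bf Keywords:} Inner--outer factorization, F-property, Wiener algebra, Clark measures.\\

\noindent{\small\bf Mathematics Subject Classification:} Primary 30J05; Secondary 30H50, 46E15.

\section{Introduction}\label{introsec}

\noindent Let $\D$ be the unit disc, $\T$ its boundary and $m$ normalized Lebesgue measure on $\T$. For a finite measure $\nu$ on $\T$ put
\begin{equation*}
\cH\nu(z)=\int_\T\frac{\xi+z}{\xi-z}\,d\nu(\xi),
\end{equation*}
and write $\cH w=\cH(wm)$ for $w\in L^1(\T)$. Each non-zero function $f$ in the Hardy space $H^1$ is the product of an inner function and the \emph{outer factor}
\begin{equation*}
O_f=\exp(\cH\log|f|).
\end{equation*}
This article concerns the regularity that $O_f$ inherits from $f$.\\

\noindent By a \emph{Banach space of analytic functions} we mean a Banach space of functions analytic in $\D$ on which the evaluations at points of $\D$ are continuous. Following Havin \cite{Hav}, such a space $X$ has the \emph{F-property} if $f/I\in X$ whenever $f\in X$, $I$ is inner and $f/I\in H^1$. The Hardy spaces have it, and so does the disc algebra $A$ of analytic functions continuous on $\overline\D$ \cite{Hof}. Gurarii \cite{Gur} discovered that it fails for
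\begin{equation*}
W=\Big\{f(z)=\sum_{n\geq0}\hat f(n)z^n:\ \|f\|_W=\sum_{n\geq0}|\hat f(n)|<\infty\Big\}.
\end{equation*}
Thus the outer factor of $f\in W$ always belongs to $A$ but may leave $W$. We ask how far it can go, and whether some space between $W$ and $A$ is closed under division.\\

\noindent An example indicates the answer. Let
\begin{equation}\label{psidef}
\Psi(\lambda)=(1-\lambda)^4\exp\left(-\frac{2\lambda}{1-\lambda}\right).
\end{equation}
For $\alpha\in\T$ and $M\geq1$, the function $\Psi(\alpha z^M)$ lies in $W$, with norm independent of $\alpha$ and $M$. Its inner factor is $\exp(-\cH\sigma_\alpha)$, where $\sigma_\alpha$ is the uniform probability measure on the $M$ solutions of $\alpha\xi^M=1$. We may divide out any fraction of each atom. If $w$ is a trigonometric polynomial of degree less than $M$ with $0\leq w\leq1$, then
\begin{equation}\label{exampleeq}
\int_\T\frac{\Psi(\alpha z^M)}{\exp(-\cH(w\sigma_\alpha)(z))}\,dm(\alpha)=e^{\cH w(z)}.
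\end{equation}
So the averages of quotients of a bounded subset of $W$ include functions which are subject to no restriction beyond a bound on their modulus. The identity \eqref{exampleeq} is verified in Subsection \ref{ex1}.\\

\noindent The F-property involves no norm estimate, so \eqref{exampleeq} alone does not contradict it. Nevertheless, the conclusion that \eqref{exampleeq} suggests is correct.

\begin{theorem}\label{mainspace}
Let $X$ be a Banach space of analytic functions which contains $O_f$ for every non-zero $f\in W$. Then $A\subseteq X$. It is enough to assume this for those $f$ having no zeros in $\D$, or for those having no singular inner factor.

In particular, $A$ is the smallest Banach space of analytic functions which contains $W$ and has the F-property.
\end{theorem}

\begin{remark}
The space $X$ need not be separable, an algebra, or invariant under rotations or the shift. The conclusion cannot be improved, since $X=A$ satisfies the hypothesis.
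\end{remark}

\noindent Many spaces defined by smoothness are known to have the F-property. Carleson \cite{Car} treated the Dirichlet space, Havin \cite{Hav} gave a method based on Toeplitz operators, and Shirokov's monograph \cite{Shi} covers the H\"older classes and their relatives. The negative results known to us concern particular spaces. Besides Gurarii's theorem, there is Anderson's example of the bounded functions in the little Bloch space \cite{And}. Shirokov \cite{Shi} showed that the space $\ell^p_A$ of functions with $p$-summable Taylor coefficients fails the F-property when $p<4/3$. The exponent $4/3$ is the summability threshold for the coefficients of the atomic inner function $\exp(-(1+z)/(1-z))$. On the related question of multiplication, Verbitskii \cite{Ver} showed that this function is not a multiplier of $\ell^p_A$ for $p\neq2$. We know of no earlier general obstruction to the F-property of the kind given by Theorem \ref{mainspace}.\\

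\noindent We deduce Theorem \ref{mainspace} from a uniform boundedness principle. Throughout, a \emph{seminorm} on $A$ takes values in $[0,\infty]$, and lower semicontinuity refers to the supremum norm. A seminorm is \emph{unbounded} if its supremum over the unit ball of $A$ is infinite.

\begin{theorem}\label{mainnorm}
Let $N$ be an unbounded lower semicontinuous seminorm on $A$. Then $N(O_f)=\infty$ for some non-zero $f\in W$. One can choose $f$ to have no zeros in $\D$, and one can also choose $f$ to have no singular inner factor.
\end{theorem}

\noindent Thus a family of continuous linear functionals on $A$ which is bounded at each $O_f$, $f\in W$, is bounded in norm. For Taylor coefficients we obtain the following. A space of sequences is \emph{solid} if, along with $(a_n)$, it contains every $(b_n)$ with $|b_n|\leq|a_n|$.

\begin{theorem}\label{maincoeff}
\begin{enumerate}
\item If $(b_n)\notin\ell^2$, then $\sum_n|b_n\widehat{O_f}(n)|=\infty$ for some $f\in W$. In particular, there is $f\in W$ such that $O_f\notin\bigcup_{p<2}\ell^p_A$.
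\item Let $E$ be a solid Banach space of sequences with continuous coordinates such that $\ell^1\subseteq E\subseteq\ell^2$. The space of functions with Taylor coefficients in $E$ has the F-property if and only if $E=\ell^2$.
\item For $1\leq p\leq\infty$, the space $\ell^p_A\cap H^1$ has the F-property if and only if $p=2$ or $p=\infty$.
\end{enumerate}
\end{theorem}

\noindent Theorem \ref{mainspace} does not decide the F-property for spaces which already contain $A$, such as Anderson's, or for spaces which do not contain $W$. In particular the range $2<p<\infty$ above needs a separate argument. That argument is short, is close in spirit to \cite{Ver}, and is included only to complete the scale.\\

\noindent Several of our tools come from earlier work. The measures $\sigma_\alpha$ are Clark measures \cite{Cla}, and \eqref{exampleeq} is a non-linear companion to Aleksandrov's formula $\int\sigma_\alpha\,dm(\alpha)=m$ \cite{Ale}. Averaging over a circle of parameters is familiar from the study of convex hulls of inner functions \cite{Fis,Gar}. A uniform boundedness principle for the set of inner functions was proved by Fern\'andez \cite{Fer}. The passage from such a principle to a statement like Theorem \ref{mainspace} is standard; see \cite{Nyg}. The classical facts about Hardy spaces used below can be found in \cite{Gar,Hof}.\\

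\noindent Section \ref{localsec} finds a point of $\T$ near which a given seminorm is unbounded. Section \ref{blocksec} constructs a version of $\Psi(\alpha z^M)$ concentrated near that point, and Section \ref{averagesec} proves the corresponding form of \eqref{exampleeq}. In Section \ref{proofsec} these are combined with Baire's theorem to prove Theorems \ref{mainnorm} and \ref{mainspace}. Section \ref{exsec} contains examples and the proof of Theorem \ref{maincoeff}.

\section{Localization of a seminorm}\label{localsec}

\noindent The purpose of this section is to show that unboundedness can be tested on the functions $e^{\cH w}$, with $w$ supported in an arbitrarily short arc.

We use $\|g\|_W=\sum_{n\in\mathbb{Z}}|\hat g(n)|$ also for functions on $\T$ which are not analytic. By the Cauchy--Schwarz inequality, a Lipschitz function $g$ on $\T$ satisfies
\begin{equation}\label{sobolev}
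\|g\|_W\leq\|g\|_{L^1}+2\|g'\|_{L^2}.
\end{equation}
Let $\Pi_+$ and $\Pi_-$ be the projections onto the non-negative and the negative frequencies. For $\eta\in C^\infty(\T)$ and an analytic polynomial $g$, put $T_\eta g=\Pi_+(\eta g)\in W$. If $n<0$, then $|\widehat{\eta g}(n)|\leq\|g\|_\infty\sum_{j\leq n}|\hat\eta(j)|$, which decays rapidly in $|n|$. Hence
\begin{equation}\label{hankel}
\|\Pi_-(\eta g)\|_W+\|\Pi_-(\eta g)\|_{C^1(\T)}\leq C_\eta\|g\|_\infty.
\end{equation}
We denote by $\mathcal{P}$ the set of analytic polynomials with $\|g\|_\infty\leq1$. For an open arc $J$, we denote by $\mathcal{W}(J)$ the set of $w\in C_c^\infty(J)$ with $0\leq w\leq1$.

\begin{definition}\label{regulardef}
A lower semicontinuous seminorm $N$ on $A$ is a module seminorm if $N(1)<\infty$ and $N(\varphi g)\leq\|\varphi\|_WN(g)$ for all $\varphi\in W$ and $g\in A$.

A point $\xi\in\T$ is regular for $N$ if it lies in an open arc $J$ such that $\sup_{g\in\mathcal{P}}N(T_\eta g)<\infty$ for every $\eta\in C_c^\infty(J)$.
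\end{definition}

\noindent Note that a module seminorm satisfies $N(\varphi)\leq N(1)\|\varphi\|_W$ on $W$.

\begin{lemma}\label{badpoint}
An unbounded module seminorm has a point which is not regular.
\end{lemma}
\begin{proof}
Suppose that every point is regular. Cover $\T$ by finitely many arcs as in Definition \ref{regulardef} and take a smooth partition of unity $\{\eta_i\}$ subordinate to them. Since $g=\sum_iT_{\eta_i}g$, the seminorm is bounded on $\mathcal{P}$. By lower semicontinuity it is bounded on the closure of $\mathcal{P}$, which is the unit ball of $A$.
\end{proof}

\begin{lemma}\label{explemma}
Let $N$ be a module seminorm for which the point $1$ is not regular. Suppose that $F\in W$ is $C^\infty$ on an arc about $1$ and that $F(1)\neq0$. Then, for every open arc $J$ containing $1$,
\begin{equation*}
\sup_{w\in\mathcal{W}(J)}N(Fe^{\cH w})=\infty.
\end{equation*}
\end{lemma}
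\begin{proof}
Suppose that the supremum is finite. After shrinking $J$, we may assume that $F$ is smooth and non-vanishing on $J$. Fix $\eta\in C_c^\infty(J)$, put $\varphi=\eta/F\in C_c^\infty(J)$, and choose $\chi\in\mathcal{W}(J)$ equal to $1$ near the support of $\eta$. All bounds below are uniform in $g\in\mathcal{P}$.

Let $h=T_\varphi g$. By \eqref{hankel}, $\|h\|_\infty\leq C_1$ for some $C_1>0$. Set
\begin{equation*}
G=\frac32+\frac{h}{2C_1},\qquad w=\chi\log|G|,\qquad v=(1-\chi)\log|G|.
\end{equation*}
Then $1\leq|G|\leq2$ on $\overline\D$. Consequently $w\in\mathcal{W}(J)$ and $G=c\,e^{\cH v}e^{\cH w}$ with $|c|=1$. Near the support of $1-\chi$ we have $h=-\Pi_-(\varphi g)$, so \eqref{hankel} bounds $v$ in $C^1(\T)$. By \eqref{sobolev}, $\|v\|_W$ is bounded, and therefore so is
\begin{equation*}
N(FG)\leq\|e^{\cH v}\|_W\,N(Fe^{\cH w})\leq e^{2\|v\|_W}N(Fe^{\cH w}).
\end{equation*}
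As $N(F)<\infty$, it follows that $N(Fh)$ is bounded. Finally,
\begin{equation*}
T_\eta g-Fh=F\,\Pi_-(\varphi g)-\Pi_-(\eta g).
\end{equation*}
The left side belongs to $W$, and \eqref{hankel} bounds the norm $\|\cdot\|_W$ of the right side. Hence $N(T_\eta g)$ is bounded. Since $\eta$ was arbitrary, $1$ is regular, which is a contradiction.
\end{proof}

\section{The functions $u$}\label{blocksec}

\noindent The zeros of $\Psi(\alpha z^M)$ are spread over the whole circle, so a non-zero element of $A$ cannot be divisible by infinitely many of the corresponding inner factors with $M\to\infty$. Here we replace $z^M$ by a function which is unimodular near $1$ and small elsewhere, while keeping control of the norms of its powers.

Let $J_0=\{\xi\in\T:\Re\xi>0\}$. Choose $\chi_0\in C^\infty(\T)$ with $0\leq\chi_0\leq1$ which equals $1$ on $J_0$ and vanishes near $-1$. Put $v_0(\xi)=-\chi_0(\xi)\log|(1+\xi)/2|$ and
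\begin{equation*}
Q(z)=c\,\frac{1+z}{2}\,e^{\cH v_0(z)},
\end{equation*}
where the unimodular constant $c$ makes $Q(1)=1$. This function is smooth on $\overline\D$ and satisfies $|Q|\leq1$, $|Q|=1$ on $J_0$ and $Q(-1)=0$. For $0<r<1$ define
\begin{equation*}
b_r(z)=\frac{z-r}{1-rz},\qquad Q_r=Q\circ b_r,\qquad J_r=b_r^{-1}(J_0).
\end{equation*}
Then $Q_r(1)=1$ and $|Q_r|=1$ on the open arc $J_r$. These arcs contain $1$ and shrink to it as $r\to1$, because
\begin{equation}\label{mobius}
|1-b_r^{-1}(\xi)|=\frac{(1-r)|1-\xi|}{|1+r\xi|}.
\end{equation}

\begin{lemma}\label{powerlemma}
There is a constant $C_0\geq1$ such that $\|Q_r^l\|_W\leq C_0l$ for all $0<r<1$ and $l\geq1$. Moreover, for each $g\in W$,
\begin{equation}\label{concentrate}
\lim_{r\to1}\|(g-g(1))Q_r\|_W=0.
\end{equation}
\end{lemma}
\begin{proof}
Hardy's inequality gives $\|h\|_W\leq|h(0)|+\pi\|h'\|_{H^1}$. The last norm is unchanged when $h$ is composed with $b_r$. Therefore $\|Q_r^l\|_W\leq1+\pi l\|Q'\|_{H^1}$.

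By this bound and the density of the polynomials in $W$, it suffices to prove \eqref{concentrate} when $g$ is a polynomial. Then $g-g(1)$ is a polynomial multiple of $1-z$, so we need only consider $(1-z)Q_r$. We have $Q_r(0)=Q(-r)\to0$ and
\begin{equation*}
\|((1-z)Q_r)'\|_{H^1}\leq\int_\T|Q_r|\,dm+\int_\T|1-b_r^{-1}(\xi)|\,|Q'(\xi)|\,dm(\xi).
\end{equation*}
Both integrals tend to $0$ by bounded convergence: the first because $b_r\to-1$ on $\T\setminus\{1\}$, the second by \eqref{mobius}. Hardy's inequality completes the proof.
\end{proof}

\noindent For $0\leq s\leq1$ and $|\lambda|\leq1$, let
\begin{equation*}
\Psi_s(\lambda)=(1-\lambda)^4\exp\left(-\frac{2s\lambda}{1-\lambda}\right),\qquad\Psi_s(1)=0,
\end{equation*}
so that $\Psi_1=\Psi$. Since $\Re(2\lambda/(1-\lambda))\geq-1$, we have $|\Psi_s(\lambda)|\leq e|1-\lambda|^4$, and $\Psi_s(\lambda)$ is continuous on $[0,1]\times\overline\D$. Direct differentiation shows that $\Psi''$ is bounded on $\D$. Writing $\Psi(\lambda)=1+\sum_{l\geq1}c_l\lambda^l$, we get $\sum l^4|c_l|^2<\infty$ and hence
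\begin{equation*}
K:=C_0\sum_{l\geq1}l|c_l|<\infty.
\end{equation*}

\begin{convention}\label{blockconvention}
Given $0<r<1$, an integer $M>\|Q_r'\|_\infty$ and $\alpha\in\T$, we write
\begin{equation*}
P(z)=\alpha z^MQ_r(z),\qquad u=\Psi\circ P,\qquad Z=\{\xi\in\T:P(\xi)=1\},
\end{equation*}
and we let $\sigma$ be the probability measure on $\T$ for which $\cH\sigma=(1+P)/(1-P)$. Its singular part is denoted by $\sigma_s$.
\end{convention}

\begin{lemma}\label{blocklemma}
In the notation of Convention \ref{blockconvention}, the following hold.
\begin{enumerate}
\item The function $u$ lies in $W$ and, for every $g\in W$,
\begin{equation}\label{blockbound}
\|g(u-1)\|_W\leq K|g(1)|+K\|(g-g(1))Q_r\|_W.
\end{equation}
\item The set $Z$ is finite and carries $\sigma_s$. On $J_r$ the measures $\sigma$ and $\sigma_s$ coincide. Also $\hat\sigma(n)=0$ for $0<|n|<M$.
\item The inner factor of $u$ is $\exp(-\cH\sigma_s)$.
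\end{enumerate}
\end{lemma}
\begin{proof}
We have $u-1=\sum_{l\geq1}c_l\alpha^lz^{Ml}Q_r^l$. By Lemma \ref{powerlemma}, both this series and the series obtained by removing one factor $Q_r$ from each term have norm at most $K$ in $W$. Writing $g=g(1)+(g-g(1))$ gives \eqref{blockbound}.

At a point of $Z$ we have $|Q_r|=1$, so $|P'|\geq M-\|Q_r'\|_\infty>0$. Thus the closed set $Z$ is discrete, hence finite. The Poisson integral of $\sigma$ is $(1-|P|^2)/|1-P|^2$, which extends continuously to $\T\setminus Z$. On that set $\sigma$ is therefore absolutely continuous with this density, and the density vanishes on $J_r\setminus Z$. The claim about $\hat\sigma$ follows from $\cH\sigma=1+O(z^M)$.

Finally, $u=e\,(1-P)^4\exp(-\cH\sigma)$. The function $1-P$ is outer because its real part is positive in $\D$, and the absolutely continuous part of $\sigma$ contributes an outer factor.
\end{proof}

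\section{Averages of quotients}\label{averagesec}

\noindent We now divide $u$ by part of its inner factor. Given $w\in\mathcal{W}(J_r)$, put
\begin{equation}\label{Udef}
I=\exp(-\cH(w\sigma)),\qquad U=u/I.
\end{equation}
By Lemma \ref{blocklemma} we have $w\sigma\leq\sigma_s$. So $I$ is a singular inner function, $U\in H^\infty$, and the inner factor of $U$ is
\begin{equation*}
S=\exp(-\cH(\sigma_s-w\sigma)).
\end{equation*}
The first lemma removes $S$ by a small perturbation. We count a unimodular constant both as a singular inner function and as a Blaschke product.

\begin{lemma}\label{outerlemma}
The function $U$ belongs to $W$. For every $\epsilon>0$ there are an outer function $V\in W$ and an inner function $\Theta$ with $\Theta V\in W$ such that
\begin{equation*}
\|V-U\|_W<\epsilon,\qquad\|\Theta V-u\|_W<\epsilon,
\end{equation*}
and $V$ is smooth and non-vanishing on $\T\setminus Z$. One may take $\Theta$ to be singular, or to be a Blaschke product.
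\end{lemma}
\begin{proof}
For $0<\rho<1$ and $|a|\leq1/2$ put
\begin{equation*}
V_\rho(z)=\frac{U(z)}{S(z)}\,S(\rho z),\qquad I_a=\frac{I-a}{1-\bar aI}.
\end{equation*}
The function $V_\rho$ is bounded and outer, and it is smooth and non-vanishing on $\T\setminus Z$.

If $\zeta\in Z$, $\xi\in\T$ and $0<\rho\leq1$, then
\begin{equation*}
|\zeta-\rho\xi|\geq\frac{|\zeta-\xi|}{2}\geq\frac{|1-P(\xi)|}{2\|P'\|_\infty}.
\end{equation*}
The measures defining $I$ and $S$ are carried by $Z$. So on $\T\setminus Z$ the derivatives of $I$, $I_a$, $S$ and $S(\rho\,\cdot)$ are at most $C|1-P|^{-2}$ in modulus, with $C$ independent of $\rho$ and $a$. These four functions are bounded by $1$, while $u\in C^1(\T)$ and $|u|\leq e|1-P|^4$. It follows that the boundary functions
\begin{equation*}
U=u\bar I,\qquad V_\rho=u\bar I\bar S\,S(\rho\,\cdot),\qquad I_aV_\rho,
\end{equation*}
extended by $0$ on the finite set $Z$, are Lipschitz uniformly in $\rho$ and $a$. By \eqref{sobolev} they lie in $W$.

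As $\rho\to1$ and $a\to0$, we have $V_\rho\to U$ and $I_aV_\rho\to u$ pointwise on $\T\setminus Z$, together with their first derivatives. By bounded convergence and \eqref{sobolev}, these limits hold in $W$. Take $V=V_\rho$ and $\Theta=I_a$. The choice $a=0$ makes $\Theta$ singular. By Frostman's theorem, there are arbitrarily small $a$ for which $I_a$ is a Blaschke product.
\end{proof}

\noindent The next lemma is the local form of \eqref{exampleeq}. In it we write $U_{M,\alpha}$ for $U$.

\begin{lemma}\label{averagelemma}
Fix $r$ and $w\in\mathcal{W}(J_r)$. On $\T\setminus Z$,
\begin{equation}\label{twoscale}
\cH(w\sigma)=\cH w+\frac{2wP}{1-P}+\varepsilon_{M,\alpha},
\end{equation}
where $\sup_\alpha\|\varepsilon_{M,\alpha}\|_\infty\to0$ as $M\to\infty$. Furthermore,
\begin{equation}\label{averagelimit}
\lim_{L,M\to\infty}\Big\|\frac1L\sum_{\alpha^L=-1}U_{M,\alpha}-e^{\cH w}\Big\|_\infty=0.
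\end{equation}
\end{lemma}
\begin{proof}
Because $w$ is smooth, the kernel
\begin{equation}\label{kernel}
k(\xi,z)=\frac{\xi+z}{\xi-z}\,(w(\xi)-w(z))
\end{equation}
extends continuously to $\T\times\T$. For $z\in\T\setminus Z$ and $0<t<1$,
\begin{equation*}
\cH(w\sigma)(tz)-w(z)\cH\sigma(tz)=\int_\T\frac{\xi+tz}{\xi-tz}\,(w(\xi)-w(z))\,d\sigma(\xi).
\end{equation*}
The integrand is bounded uniformly in $t$, and $\sigma(\{z\})=0$. Letting $t\to1$, and arguing in the same way for $m$, we obtain
\begin{eqnarray*}
\cH(w\sigma)(z)&=&w(z)\frac{1+P(z)}{1-P(z)}+\int_\T k(\xi,z)\,d\sigma(\xi),\\
\cH w(z)&=&w(z)+\int_\T k(\xi,z)\,dm(\xi).
\end{eqnarray*}
Subtraction gives \eqref{twoscale} with
\begin{equation*}
\varepsilon_{M,\alpha}(z)=\int_\T k(\xi,z)\,d(\sigma-m)(\xi).
\end{equation*}
The measure $\sigma-m$ has total variation at most $2$ and annihilates trigonometric polynomials of degree less than $M$. Since $k$ is a uniform limit of trigonometric polynomials in two variables, $\varepsilon_{M,\alpha}\to0$ uniformly in $z$ and $\alpha$.

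By \eqref{Udef} and \eqref{twoscale},
\begin{equation}\label{Uformula}
U_{M,\alpha}(z)=\Psi_{1-w(z)}\big(\alpha z^MQ_r(z)\big)\,e^{\cH w(z)}\,e^{\varepsilon_{M,\alpha}(z)}
\end{equation}
for $z\in\T\setminus Z$. On $Z$ both sides vanish. The mean value property gives
\begin{equation*}
\int_\T\Psi_s(\alpha\lambda)\,dm(\alpha)=\Psi_s(0)=1\qquad(0\leq s\leq1,\ |\lambda|\leq1).
\end{equation*}
By uniform continuity, the Riemann sums $L^{-1}\sum_{\alpha^L=-1}\Psi_s(\alpha\lambda)$ converge to $1$ uniformly in $s$ and $\lambda$. Combining this with \eqref{Uformula} proves \eqref{averagelimit}.
\end{proof}

\section{Uniform boundedness}\label{proofsec}

\noindent In this section we prove Theorems \ref{mainnorm} and \ref{mainspace}. Fix one of the two \emph{types} of inner function, singular or Blaschke. We give $W\times A$ the norm $\|(f,F)\|=\max\{\|f\|_W,\|F\|_\infty\}$.

\begin{definition}\label{pairdef}
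A factored pair is a pair $(f,F)$ of elements of $W$ such that $F$ is outer and $f/F$ is an inner function of the chosen type. It is a good pair if, in addition, $F(1)\neq0$ and $F$ is $C^\infty$ on an arc about $1$.
\end{definition}

\noindent The following lemma makes the seminorm of $F$ as large as we please, at a cost proportional to $|f(1)|$.

\begin{lemma}\label{steplemma}
There is an absolute constant $C_*$ with the following property. Let $N$ be a module seminorm for which $1$ is not regular, let $(f,F)$ be a good pair and let $B>0$. Then there is a factored pair $(f_2,F_2)$, which is a limit of good pairs, such that
\begin{equation*}
f_2(1)=0,\qquad N(F_2)>B,\qquad\|(f_2,F_2)-(f,F)\|\leq C_*|f(1)|.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\delta=|f(1)|=|F(1)|>0$, $C_2=C_0(K+7)+1$ and $B'=B+C_2N(1)\delta$. Let $J$ be an open arc about $1$ on which $|F|\leq2\delta$.

We first choose $r$. If $\overline{J_r}\subseteq J$ and $w\in\mathcal{W}(J_r)$, then on $\T\setminus J$ we have $|\cH w|\leq2m(J_r)/\operatorname{dist}(J_r,\T\setminus J)$. By this and \eqref{concentrate}, we can fix $r$ so close to $1$ that $\overline{J_r}\subseteq J$,
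\begin{equation}\label{rchoice}
K\|(f-f(1))Q_r\|_W\leq\delta\qquad\mbox{and}\qquad\|F\|_\infty\sup_{\T\setminus J}|\cH w|\leq\delta
\end{equation}
for all $w\in\mathcal{W}(J_r)$.

Next, Lemma \ref{explemma} provides $w\in\mathcal{W}(J_r)$ with $N(Fe^{\cH w})>B'$. By Lemma \ref{averagelemma} and lower semicontinuity, there are $L$ and $M$ such that
\begin{equation*}
N\Big(\frac1L\sum_{\alpha^L=-1}FU_{M,\alpha}\Big)>B'\qquad\mbox{and}\qquad\|F\|_\infty\sup_\alpha\|\varepsilon_{M,\alpha}\|_\infty\leq\delta.
\end{equation*}
By convexity, $N(FU_{M,\alpha})>B'$ for some $\alpha$ with $\alpha^L=-1$. Fix this $\alpha$, and let $u$, $Z$, $I$ and $U$ be the corresponding objects. Since $P(1)=\alpha\neq1$, we have $1\notin Z$.

From \eqref{blockbound} and \eqref{rchoice},
\begin{equation*}
\|f(u-1)\|_W\leq(K+1)\delta.
\end{equation*}
On $J$ we have $|F|\,|1-I|\leq4\delta$. On $\T\setminus J$ the function $\cH(w\sigma)$ is purely imaginary and equals $\cH w+\varepsilon_{M,\alpha}$ almost everywhere, so $|F|\,|1-I|\leq2\delta$ there. Since $U-1=\bar I\,((u-1)+(1-I))$ and $|F|=|f|$ on $\T$, it follows that
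\begin{equation*}
\|F(U-1)\|_\infty\leq(K+5)\delta.
\end{equation*}

Now apply Lemma \ref{outerlemma}, with $\Theta$ of the chosen type, and put $f_1=f\Theta V$ and $F_1=FV$. This is a good pair, because $1\notin Z$. If $\epsilon$ in that lemma is small enough, then
\begin{equation*}
\|(f_1,F_1)-(f,F)\|\leq(K+6)\delta\qquad\mbox{and}\qquad N(F_1)>B',
\end{equation*}
the latter by lower semicontinuity. In particular $|f_1(1)|=|F_1(1)|\leq(K+7)\delta$.

It remains to create a zero at $1$. Both $f_1$ and $F_1$ lie in $W$, so Lemma \ref{powerlemma} gives $s<1$ with
\begin{equation*}
\|f_1Q_s\|_W\leq C_2\delta\qquad\mbox{and}\qquad\|F_1Q_s\|_W\leq C_2\delta.
\end{equation*}
Set $(f_2,F_2)=(1-Q_s)(f_1,F_1)$. For $0\leq t\leq1$ the function $1-tQ_s$ has positive real part in $\D$ and so is outer. Hence $(f_2,F_2)$ is a factored pair, and it is the limit of the good pairs $(1-tQ_s)(f_1,F_1)$ as $t\uparrow1$. Finally $f_2(1)=0$ and
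\begin{equation*}
N(F_2)\geq N(F_1)-N(1)\|F_1Q_s\|_W>B.
\end{equation*}
The lemma follows with $C_*=K+6+C_2$.
\end{proof}

\noindent For $g\in A$ and $0<t\leq1$, let $\Lambda_t(g)=\int_\T\log|g(t\xi)|\,dm(\xi)$. The functional $\Lambda_1$ is upper semicontinuous, being the infimum over $n$ of the continuous functionals $\int\log(|g|+1/n)\,dm$. For $t<1$, the functional $\Lambda_t$ is continuous at each non-zero $g$; this follows from Hurwitz's theorem after factoring out the zeros in a slightly larger disc. Recall that a non-zero $g$ is outer if and only if $\Lambda_1(g)\leq\log|g(0)|$, and has no singular inner factor if and only if $\Lambda_1(g)\leq\sup_{t<1}\Lambda_t(g)$.

\begin{proof}[Proof of Theorem \ref{mainnorm}]
Suppose first that $N$ is a module seminorm. By Lemma \ref{badpoint} and a rotation, we may assume that $1$ is not regular. Let $\mathcal{Y}$ be the set of all $(f,F)\in W\times A$ which are limits of good pairs and satisfy $f(1)=0$. This is a complete metric space, and it contains $(0,0)$. Every $(f,F)\in\mathcal{Y}$ satisfies $|f|=|F|$ on $\T$.

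For $j\geq1$, let $\Omega_j$ consist of those $(f,F)\in\mathcal{Y}$ for which
\begin{equation*}
N(F)>j,\qquad F(0)\neq0,\qquad\Lambda_1(F)<\log|F(0)|+1/j.
\end{equation*}
In the Blaschke case we also require that $\Lambda_1(f)<\Lambda_t(f)+1/j$ for some $t<1$. By the semicontinuity properties above, $\Omega_j$ is open in $\mathcal{Y}$.

We claim that $\Omega_j$ is dense. Given $(f_0,F_0)\in\mathcal{Y}$ and $\epsilon>0$, take a good pair $(f,F)$ within $\epsilon$ of $(f_0,F_0)$. Then $|f(1)|\leq\epsilon$. Lemma \ref{steplemma} with $B=j$ produces a point $(f_2,F_2)\in\mathcal{Y}$ within $(C_*+1)\epsilon$ of $(f_0,F_0)$. It is a factored pair with $N(F_2)>j$, so it lies in $\Omega_j$. This proves the claim.

By Baire's theorem, some $(f,F)$ belongs to every $\Omega_j$. Then $F$ is outer and $N(F)=\infty$. Since $|f|=|F|$ on $\T$, the function $F$ is a unimodular multiple of $O_f$, so $N(O_f)=\infty$. In the Blaschke case, $f$ has no singular factor by the extra condition in the definition of $\Omega_j$. In the singular case, $f$ is a non-zero uniform limit of functions without zeros in $\D$, so it has no zeros there.

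Now let $N$ be arbitrary. We use twice the following consequence of Baire's theorem: a lower semicontinuous seminorm which is finite everywhere on a Banach space is bounded on the unit ball.

If $N(\varphi)=\infty$ for some $\varphi\in W$, take $c>\|\varphi\|_W$. Then $N$ is infinite at one of the outer functions $1$ and $\varphi+c$, and we are done. Otherwise $N$ is bounded on the unit ball of $W$, and
\begin{equation*}
N^*(g)=\sup_{\|\varphi\|_W\leq1}N(\varphi g)
\end{equation*}
is a module seminorm. It is unbounded because $N^*\geq N$. By the case already treated, $N^*(O_f)=\infty$ for some $f\in W$ whose inner factor has the chosen type. The lower semicontinuous seminorm $\varphi\mapsto N(\varphi O_f)$ must then be infinite at some $\varphi\in W$. For $c>\|\varphi\|_W$, one of $N(O_f)$ and $N((\varphi+c)O_f)$ is infinite. As $\varphi+c$ is outer, one of $f$ and $(\varphi+c)f$ has the required properties.
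\end{proof}

\begin{proof}[Proof of Theorem \ref{mainspace}]
The space $Y=X\cap A$ is complete under the norm $\|\cdot\|_X+\|\cdot\|_\infty$, because point evaluations are continuous on both $X$ and $A$. Let $\mathcal{B}$ be the closure in $A$ of the unit ball of $Y$, and let $N$ be the Minkowski functional of $\mathcal{B}$. Then $N$ is a lower semicontinuous seminorm on $A$ which is finite on $Y$.

Each of the outer factors in the hypothesis lies in $Y$. By Theorem \ref{mainnorm}, $N$ is bounded on the unit ball of $A$, so $\mathcal{B}$ contains a ball of $A$ about $0$. A bounded operator between Banach spaces is surjective as soon as the closure of the image of the unit ball contains a ball; this is the iteration step of the open mapping theorem. Applied to the inclusion of $Y$ in $A$, it gives $Y=A$.
\end{proof}

\section{Examples}\label{exsec}

\noindent We first return to the example of the introduction, and then apply Theorems \ref{mainspace} and \ref{mainnorm} to particular spaces.

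\subsection{Equally spaced atoms}\label{ex1}

The computation in Lemma \ref{averagelemma} applies without change when $Q_r$ is replaced by $1$ and $J_r$ by $\T$, in which case $\sigma=\sigma_\alpha$. If $w$ is a trigonometric polynomial of degree less than $M$, then so is the kernel \eqref{kernel} as a function of $\xi$. Hence $\varepsilon_{M,\alpha}=0$, and \eqref{Uformula} becomes
\begin{equation*}
\frac{\Psi(\alpha z^M)}{\exp(-\cH(w\sigma_\alpha)(z))}=\Psi_{1-w(z)}(\alpha z^M)\,e^{\cH w(z)}\qquad(z\in\T).
\end{equation*}
Integration in $\alpha$ gives \eqref{exampleeq} on $\T$, and therefore on $\D$.

\subsection{Coefficient spaces}

We use two known results. Kislyakov's theorem \cite{Kis} states that for every $(a_n)\in\ell^2$ there is $g\in A$ with $|\hat g(n)|\geq|a_n|$ for all $n\geq0$. Van der Corput's lemma, in the form of \cite[Lemma 3.4]{RSC}, states that
\begin{equation}\label{vdc}
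\Big|\int_a^bg\,e^{ih}\,d\theta\Big|\leq\frac{8}{\sqrt\rho}\Big(\|g\|_\infty+\int_a^b|g'|\,d\theta\Big)
\end{equation}
whenever $g\in C^1[a,b]$ and $h\in C^2[a,b]$ is real with $|h''|\geq\rho>0$.

\begin{proof}[Proof of Theorem \ref{maincoeff}]
For item 1, choose $(a_n)\in\ell^2$ with $\sum|a_nb_n|=\infty$. By Kislyakov's theorem, the lower semicontinuous seminorm $N(g)=\sum|b_n\hat g(n)|$ is unbounded, and Theorem \ref{mainnorm} applies. The sequence $b_n=(n+1)^{-1/2}$ lies in $\ell^q$ for every $q>2$. For this choice, H\"older's inequality shows that $O_f$ lies in no $\ell^p_A$ with $p<2$.

For item 2, the inclusion of $E$ in $\ell^2$ is continuous by the closed graph theorem. So the functions with coefficients in $E$ form a Banach space of analytic functions containing $W$. If it has the F-property, then it contains $A$ by Theorem \ref{mainspace}. Solidity and Kislyakov's theorem then give $E=\ell^2$. Conversely, $H^2$ has the F-property.

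Item 2 contains the case $p\leq2$ of item 3, and for $p=\infty$ the space is $H^1$. Let $2<p<\infty$ and suppose that $X=\ell^p_A\cap H^1$, with the sum of the two norms, has the F-property. Let $S_0(z)=\exp(-(1+z)/(1-z))$. By the closed graph theorem, division by $S_0$ is bounded from $X\cap S_0H^1$ to $X$.

Fix a non-zero $\psi\in C_c^\infty(1,2)$ with $\psi\geq0$. For small $d>0$ put $\psi_d(e^{i\theta})=\psi(\theta/d)$, $0\leq\theta<2\pi$. The functions $\Pi_+(z^n\psi_d)$ differ from $z^n\psi_d$ by $o(1)$ in $L^2$ as $n\to\infty$. Applying the bound for division to $S_0\Pi_+(z^n\psi_d)$ and letting $n\to\infty$ gives
\begin{equation}\label{chirp}
\|\widehat{\psi_d}\|_{\ell^p}\leq C\big(\|\widehat{S_0\psi_d}\|_{\ell^p}+\|\psi_d\|_{L^1}\big),
\end{equation}
with $C$ independent of $d$. Now $S_0(e^{i\theta})=e^{-i\cot(\theta/2)}$, and the second derivative of $\cot(\theta/2)$ is at least $cd^{-3}$ on $[d,2d]$. By \eqref{vdc} and Parseval's identity,
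\begin{equation*}
\|\widehat{S_0\psi_d}\|_{\ell^\infty}\leq Cd^{3/2}\qquad\mbox{and}\qquad\|\widehat{S_0\psi_d}\|_{\ell^2}\leq Cd^{1/2}.
\end{equation*}
The right side of \eqref{chirp} is therefore $O(d^{3/2-2/p}+d)$. On the other hand, $|\widehat{\psi_d}(n)|\geq cd$ for $|n|\leq1/(2d)$, so the left side is at least $cd^{1-1/p}$. Since $2<p<\infty$, this is impossible for small $d$.
\end{proof}

\begin{remark}
Let $(\epsilon_t)$ be a white noise and $f\in W$ be non-zero. The Wold coefficients of the stationary process $\sum_{n\geq0}\hat f(n)\epsilon_{t-n}$ are, up to normalization, the Taylor coefficients of $O_f$. Thus a moving average with summable weights can have Wold coefficients which lie in no $\ell^p$ with $p<2$.
\end{remark}

\subsection{Convergence and radial variation}

The functionals $g\mapsto\sum_{k\leq n}\hat g(k)$ have unbounded norms on $A$, by the classical examples of Fej\'er and Landau. Theorem \ref{mainnorm} therefore gives $f\in W$ for which the Taylor series of $O_f$ has unbounded partial sums at $1$. In particular, the space of uniformly convergent Taylor series does not have the F-property.

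Similarly, the functions $(1+\epsilon-z)^i$, $0<\epsilon<1$, are uniformly bounded, while their variation along $[0,1]$ is at least $\log(1/\epsilon)$. Hence there is $f\in W$ with $\int_0^1|O_f'(t)|\,dt=\infty$, although every element of $W$ has finite variation along every radius.

\subsection{Multipliers and functional calculus}

For $1\leq p\leq\infty$, the multiplier algebra of $\ell^p_A$ contains $W$ and is contained in $\ell^p_A$. It is unchanged when $p$ is replaced by its conjugate exponent, since reversing the order of the coordinates turns a finite Toeplitz matrix into its transpose. By item 1 of Theorem \ref{maincoeff}, there is a single $f\in W$ whose outer factor is a multiplier of $\ell^p_A$ only for $p=2$. So none of these algebras with $p\neq2$ has the F-property.

This is an instance of a statement about general operators. Recall that $T$ is \emph{polynomially bounded} if $\|g(T)\|\leq C\|g\|_\infty$ for all polynomials $g$.

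\begin{proposition}
Let $T$ be a bounded operator on a complex Banach space with spectral radius at most $1$. Then $T$ is polynomially bounded if and only if $\sup_{0<t<1}\|O_f(tT)\|<\infty$ for every non-zero $f\in W$.
\end{proposition}
\begin{proof}
For each $t<1$ the map $g\mapsto g(tT)$ is continuous on $A$. So $N(g)=\sup_{t<1}\|g(tT)\|$ is a lower semicontinuous seminorm. It is bounded on the unit ball of $A$ exactly when $T$ is polynomially bounded. The result follows from Theorem \ref{mainnorm} and the fact that $O_f\in A$.
\end{proof}

\end{document}
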